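\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\K{\mathscr{K}}
\def\D{\mathscr{D}}
\def\sA{\mathscr{A}}
\def\sG{\mathscr{G}}
\def\dbar{\overline{\partial}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\tropcyc}{tropcyc}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\def\Ber{\mathrm{Ber}}
\def\Zar{\mathrm{Zar}}
\def\Dol{\mathrm{Dol}}
\def\alg{\mathrm{alg}}

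\begin{document}
\title[Residues of superforms]{Residues of superforms and the map from tropical to complex Dolbeault cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T90; Secondary 14C30}
\keywords{superforms, currents, residues, monomial valuations, cycle class maps}

\begin{abstract}
For a smooth complex projective variety, Mikami constructed a morphism from the complex of superforms to the Dolbeault complex of currents which respects cycle classes.
We give a short proof of this theorem.
The morphism is defined by a finite sum: on a normal crossing model, we take the residue of a superform along each stratum and integrate it over the cone of that stratum.
It commutes with the differentials by Stokes' formula on an orthant.
The proof uses no Sch\"on compactifications, mixed Hodge theory, limits of families of forms, or comparison theorems for tropical cohomology.
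\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Tropical cohomology goes back to Gross and Siebert (\cite{GS10}) and to Itenberg, Katzarkov, Mikhalkin, and Zharkov (\cite{IKMZ19}), who used it to recover Hodge numbers of maximally degenerate families.
It can be computed with Lagerberg's \emph{superforms} (\cite{Lag12}, \cite{JSS19}).
Chambert-Loir and Ducros (\cite{CLD12}) carried superforms over to Berkovich spaces, and Liu (\cite{Liu20}) defined classes of algebraic cycles in the resulting \emph{tropical Dolbeault cohomology} $H^{p,q}_{\Trop,\Dol}$.

A smooth complex projective variety $X$ thus has two Dolbeault complexes.
One lives on the manifold $X(\C)$, and the other on the Berkovich space $X^{\Ber}$ for the trivial valuation of $\C$.
Mikami (\cite{M21}) related them by adapting a construction of Ducros, Hrushovski, and Loeser (\cite{DHL23}).
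His theorem involves the following objects.
\begin{itemize}
\item $(\sA^{p,*}_{\Trop},d'')$ is the complex of superforms on $X^{\Ber}$, and $\Phi\colon X^{\Ber}\to X$ is the support map.
\item $(\D^{p,*},\dbar)$ is the complex of currents on $X(\C)$, and $\Psi\colon X(\C)\to X$ is the inclusion of closed points.
\item $\K_T^p\subset\Phi_*\sA^{p,0}_{\Trop}$ is the sheaf of tropical $K$-groups (Subsection~\ref{sub:cycle}), and $\Omega^p_{\alg}\subset\Psi_*\D^{p,0}$ is the sheaf of algebraic $p$-forms.
\end{itemize}

\begin{thm}[{Mikami \cite[Theorem 1.3]{M21}}]\label{main}
For every $p\geq0$, the map $d(-\frac1{2\pi i}\log(-))\colon\K_T^p\to\Omega^p_{\alg}$ extends to a morphism
$$\Trop^*\colon(\Phi_*\sA^{p,*}_{\Trop},d'')\to(\Psi_*\D^{p,*},\dbar)$$
of complexes of sheaves on $X_{\Zar}$.
On cohomology, it takes Liu's tropical cycle classes to the usual ones; that is, the following diagram commutes:
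$$\xymatrix{
\CH^p(X)\otimes\Q\ar[r]^-{\tropcyc}\ar[dr]_-{\cyc}&H^{p,p}_{\Trop,\Dol}(X)\ar[d]^-{\Trop^*}\\
&H^{p,p}(X(\C)).}$$
\end{thm}

In this paper, we prove Theorem~\ref{main} by writing the morphism down.
Given a $(p,q)$-superform $\omega$, choose a resolution $\pi\colon Y\to X$ on which the functions occurring in $\omega$ have their zeros and poles in a simple normal crossing divisor.
A stratum $Z$ of codimension $q$ has a cone $\sigma_Z=\R^q_{\geq0}$ of monomial valuations.
We restrict the $d''$-part of $\omega$ to $\sigma_Z$.
We read the $d'$-part as a logarithmic form on $Y$ and take its residue along $Z$.
The result is a $q$-form $\omega_Z$ on $\sigma_Z$ whose values are logarithmic forms on $Z$, and we put
\begin{equation}\label{formula}
\Trop^*(\omega):=\sum_{\operatorname{codim}Z=q}\pi_*\Big[\int_{\sigma_Z}\omega_Z\Big].
\end{equation}
The facets of a cone correspond to the strata in which the given stratum is a divisor.
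Hence Stokes' formula on the cones matches the residue formula on the strata, and this is the identity $\Trop^*\circ\,d''=\dbar\circ\Trop^*$.

\begin{rem}
The proof in \cite{M21} has three parts, which are replaced as follows.
\begin{enumerate}
\item There, $\Trop^*(\omega)$ is a weak limit of smooth forms, analysed on the Sch\"on compactifications of Luxton and Qu. Here it is the finite sum \eqref{formula} on an arbitrary resolution.
\item There, well-definedness rests on a valuative description of $K_T^p$ and on the degeneration of the weight and Hodge spectral sequences. Here it rests on $H^0((\P^1)^p,\Omega^p)=0$ (Proposition~\ref{vanishing}).
\item There, cycle classes are compared through the isomorphism $H^{p,q}_{\Trop}(X)\cong H^q(X_{\Zar},\K_T^p)$, which is the main theorem of \cite{M20}, and through the Chern character. Here the residue formula is applied once more, to the Gersten complex which defines $\tropcyc$ (Proposition~\ref{cycle}).
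\end{enumerate}
The two constructions give the same map (Proposition~\ref{limit}).
\end{rem}

\begin{rem}
The shape of \eqref{formula} is suggested by \cite[Proposition 6.3]{M21}, where the limit currents are found to be sums of logarithmic forms on strata.
Such sums, with the residue as differential, are polar chains in the sense of Khesin and Rosly (\cite{KR03}); for their relation to Gersten complexes, see \cite{GR15}, and also \cite{Rov26}.
Amini and Piquerez (\cite{AP21}) use an analogous complex for compactified fans.
For $p=q=\dim X$, integration over cones is the integration over skeleta of \cite{CLD12}.
The comparison of two resolutions uses standard arguments on monomial valuations (\cite{Thu07}, \cite{JM12}).
The trace argument in Proposition~\ref{vanishing} is that of Abel's theorem (\cite{Gri76}).
\end{rem}

Sections~\ref{sec:notation}--\ref{sec:superforms} contain conventions and recall monomial valuations and superforms.
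Section~\ref{sec:log} treats logarithmic forms and cycle classes.
Section~\ref{sec:construction} justifies \eqref{formula} and completes the proof of Theorem~\ref{main}.
Section~\ref{sec:limit}, which is not needed for that proof, recovers the weak limit.

\section{Notation and terminology}\label{sec:notation}
\begin{itemize}
\item $X$ is a smooth connected projective variety over $\C$ with function field $K$, and $U\subset X$ is a non-empty Zariski open subset.
\item Points of $X^{\Ber}$ are written additively, with values in $\R\cup\{\infty\}$. We have $U^{\Ber}=\Phi^{-1}(U)$.
\item $U^\circ\subset U^{\Ber}$ is the set of points having a center in $U$. It is compact: for affine $U$ it is closed in $[0,\infty]^{\O(U)}$, and in general it is a finite union of such sets.
\item For non-zero rational functions $f_1,\dots,f_n$ and $I=(i_1,\dots,i_p)$, we put
$$\lambda(f_j):=-\frac1{2\pi i}\frac{df_j}{f_j},\qquad\lambda(f_I):=\lambda(f_{i_1})\wedge\dots\wedge\lambda(f_{i_p}).$$
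Thus $\lambda$ is the map $d(-\frac1{2\pi i}\log(-))$.
\item A locally integrable form $\eta$ on a compact complex manifold $Y$ defines the current $[\eta]\colon\psi\mapsto\int_Y\eta\wedge\psi$. For a holomorphic map $g$ from $Y$, we have $g_*[\eta](\psi)=\int_Y\eta\wedge g^*\psi$. Restrictions of $g$ are again denoted by $g$.
\item For a current $T$ of degree $k$, we put $\dbar T(\psi):=(-1)^{k+1}T(\dbar\psi)$.
\end{itemize}

\section{Normal crossing models and their cones}\label{sec:models}
In this section, we recall the cones in $X^{\Ber}$ attached to a resolution.

\subsection{Models}
A \emph{pair} $(Y,D)$ is a smooth connected projective variety with a simple normal crossing divisor.
We put $M_Y:=\O(Y\setminus D)^\times$.
A \emph{stratum} of codimension $r$ is a connected component $Z$ of an intersection $D_1\cap\dots\cap D_r$ of distinct components of $D$; for $r=0$, it is $Y$.
We let $Z_i\supset Z$ be the stratum of codimension $r-1$ obtained by omitting $D_i$.
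The remaining components of $D$ make $Z$ into a pair, whose strata are the strata of $Y$ contained in $Z$.

A \emph{model} is a pair with a birational morphism $\pi\colon Y\to X$.
A model $(Y',D')$ \emph{dominates} $(Y,D)$ if there is a morphism $\rho\colon Y'\to Y$ over $X$ with $\rho^{-1}(D)\subset D'$.
By Hironaka's theorem (\cite{Hir64}), any finitely many models are dominated by a single model $Y$.
We can also arrange that finitely many given elements of $K^\times$ lie in $M_Y$ and define morphisms $Y\to\P^1$.

\subsection{Cones}
Let $Z$ be a stratum of codimension $r$ of a model, and $z_1,\dots,z_r$ equations of $D_1,\dots,D_r$ in the local ring $\O_{Y,Z}$ at its generic point.
We put $\sigma_Z:=[0,\infty)^r$ and $\overline\sigma_Z:=[0,\infty]^r$.
For $a\in\overline\sigma_Z$, the formula
$$v_{Z,a}\Big(\sum_m c_mz^m\Big):=\min\{\langle a,m\rangle\mid c_m\neq0\}\qquad(0\cdot\infty:=0)$$
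on $\widehat\O_{Y,Z}\cong\C(Z)[[z_1,\dots,z_r]]$ defines a point of $X^{\Ber}$, which lies in $U^\circ$ if $Z$ meets $\pi^{-1}(U)$.
For a given series only finitely many $m$ matter, so $a\mapsto v_{Z,a}$ is continuous on $\overline\sigma_Z$.
For $a\in\sigma_Z$, this is the usual \emph{monomial valuation} of $K$.
It is independent of the choices, and the facet $\{a_i=0\}$ of $\sigma_Z$ is the cone $\sigma_{Z_i}$ (\cite[Section 3.1]{JM12}).
For a tuple $f=(f_1,\dots,f_n)$ in $M_Y$, the map
$$\ell_Z\colon\sigma_Z\to\R^n,\qquad\ell_Z(a):=(v_{Z,a}(f_j))_j=\Big(\sum_ia_i\ord_{D_i}f_j\Big)_j$$
is linear.

We call $a\in\sigma_Z$ \emph{generic} if $a_1,\dots,a_r$ are linearly independent over $\Q$.
Almost every $a$ is generic.

\begin{lem}\label{generic}
For generic $a$, the only real valuation $v$ of $K$ centered at the generic point of $Z$ with $v(z_i)=a_i$ is $v_{Z,a}$.
Its value group is $\sum_i\Z a_i$, and its residue field is $\C(Z)$.
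\end{lem}
\begin{proof}
Let $0\neq h\in\O_{Y,Z}$, and take $N$ with $Na_i>v(h)$ for all $i$.
Modulo $(z_1,\dots,z_r)^N$, the element $h$ is a sum of terms $u_mz^m$ with distinct exponents $m$ and units $u_m$.
Their values $\langle a,m\rangle$ are distinct.
For the term of least value, we get $v(h)=\langle a,m\rangle$, and $h/z^m$ has the same residue class as $u_m$.
All three assertions follow.
\end{proof}

\section{Superforms}\label{sec:superforms}
In this section, we recall the local description of superforms; see \cite[Section 3]{CLD12}, \cite[Section 3]{Jel16}, and \cite{Jel19}.

A $(p,q)$-superform on $\R^n$ is an expression
$$\alpha=\sum_{|I|=p,\ |J|=q}\phi_{IJ}(x)\,d'x_I\otimes d''x_J$$
with smooth real coefficients.
As in \cite{M21}, the operator $d''$ is $\mathrm{id}\otimes d$.
Affine maps pull back both tensor factors.
A tuple $f=(f_1,\dots,f_n)$ of invertible functions gives a map $\trop_f\colon v\mapsto(v(f_j))_j$ to $\R^n$ and a superform $f^*\alpha$.
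We use the definition of $\sA^{p,q}_{\Trop}$ in the following form.
\begin{itemize}
\item[(S1)] Near a point $v\in X^{\Ber}$, every superform has a \emph{presentation} $f^*\alpha$ with $f_j\in\O_{X,\Phi(v)}^\times$. Presentations are added by concatenating the tuples, and $d''f^*\alpha=f^*d''\alpha$.
\item[(S2)] If $f^*\alpha$ vanishes near $v$, then $v$ has a neighborhood $V$ such that $\alpha$ restricts to zero on every polytope contained in $\trop_f(V)$.
\end{itemize}
(In terms of tropical charts, vanishing means vanishing on the cells of some chart $V$ refining $f$. A polytope as in (S2) is covered by the images of these finitely many cells.)

\begin{dfn}
A model $Y$ is \emph{adapted} to $\omega\in\sA^{p,q}_{\Trop}(U^{\Ber})$ if, near every point of $U^\circ$, the form $\omega$ has a presentation with all $f_j\in M_Y$.
\end{dfn}

Finitely many presentations cover the compact set $U^\circ$, so adapted models exist.
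If $Y$ is adapted to $\omega$, then so is every model dominating it.
Moreover, $Y$ is adapted to $d''\omega$ and to the restrictions of $\omega$ to smaller Zariski open subsets.

\section{Logarithmic forms and cycle class maps}\label{sec:log}
In this section, we show that a combination of the forms $\lambda(f_I)$ is determined by its deepest residues.
We then deduce the second assertion of Theorem~\ref{main} from the first.

\subsection{Residues}
For a pair $(Y,D)$, let $L^p(Y)$ be the real span of the forms $\lambda(f_1)\wedge\dots\wedge\lambda(f_p)$ with $f_j\in M_Y$.
It is contained in $H^0(Y,\Omega^p_Y(\log D))$, hence is finite-dimensional.
We have $L^0(Y)=\R$, and we put $L^p(Y):=0$ for $p<0$.

For a component $E$ of $D$ with local equation $z$, we normalize the Poincar\'e residue by
$$\res_E(\lambda(z)\wedge\eta_1+\eta_2):=\eta_1|_E,$$
where $\eta_1$ and $\eta_2$ have no pole along $E$.
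The group $M_Y$ is generated by the kernel of $\ord_E$ and one further element, and this kernel restricts into $M_E$.
Hence $\res_E$ maps $L^p(Y)$ to $L^{p-1}(E)$.
For a stratum $Z\subset D_1\cap\dots\cap D_r$ of codimension $r$, we put
$$\res_Z:=\res_{D_1}\circ\dots\circ\res_{D_r}\colon L^p(Y)\to L^{p-r}(Z),$$
keeping at each step the component containing $Z$.
Residues anticommute.
Writing $\res_{Z/Z_i}$ for the residue along the divisor $Z$ of $Z_i$, we therefore have
\begin{equation}\label{anticommute}
\res_Z=(-1)^{i-1}\res_{Z/Z_i}\circ\res_{Z_i}.
\end{equation}
For a stratum $P$ of codimension $p=|I|$, we have
\begin{equation}\label{det}
\res_P\lambda(f_I)=(-1)^{p(p-1)/2}\det(\ord_{D_i}f_j)_{1\leq i\leq p,\ j\in I}.
\end{equation}

A form $\eta\in L^p(Y)$ is locally integrable.
For any morphism $g\colon Y\to X$, we have
\begin{align}
\dbar\,g_*[\eta]&=-\sum_{E\subset D}g_*[\res_E\eta],\label{cauchy}\\
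g_*[\eta]&=0\quad\text{if }\dim g(Y)<\dim Y.\label{contracted}
\end{align}
The residue formula \eqref{cauchy} is Cauchy's formula $\dbar[\lambda(z)]=-\delta_0$, applied in each local coordinate.
For \eqref{contracted}, the relevant test forms have antiholomorphic degree $\dim Y$, so their pull-backs vanish.

\begin{prp}\label{vanishing}
If $\eta\in L^p(Y)$ satisfies $\res_P\eta=0$ for every stratum $P$ of codimension $p$, then $\eta=0$.
\end{prp}
\begin{proof}
We use induction on $p$, the case $p=0$ being trivial.
Let $1\leq p\leq e:=\dim Y$.
The induction hypothesis gives $\res_E\eta=0$ for every component $E$ of $D$, so $\eta$ is holomorphic on $Y$.

Write $\eta$ as a finite linear combination of forms $\lambda(F)=\lambda(f_1)\wedge\dots\wedge\lambda(f_p)$.
After pulling back to a resolution, we may assume that each of these tuples is a morphism $F\colon Y\to(\P^1)^p$.
Let $\kappa$ be a K\"ahler form on $Y$.
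The current $F_*[\eta\wedge\kappa^{e-p}]$ is $\dbar$-closed of bidegree $(p,0)$.
It is therefore a holomorphic $p$-form on $(\P^1)^p$, and so it is zero.

Evaluate this current on $\chi\,\overline{\lambda(t_1)\wedge\dots\wedge\lambda(t_p)}$, where $t_j$ are the coordinates and $\chi\in C_c^\infty((\C^\times)^p)$ increases to $1$.
Since $\lambda(F)$ is integrable, we get $\int_Y\eta\wedge\kappa^{e-p}\wedge\overline{\lambda(F)}=0$.
Taking the linear combination gives
$$\int_Y\eta\wedge\overline\eta\wedge\kappa^{e-p}=0.$$
The integrand is a non-zero constant times $|\eta|^2\kappa^e$, so $\eta=0$.
\end{proof}

\subsection{$K$-groups and cycle class maps}\label{sub:cycle}
The tropical $K$-group $K_T^p(K)$ is the quotient of $\wedge^pK^\times\otimes\Q$ by the elements $\sum c_If_I$ such that $\sum c_Idx_I$ vanishes on every cone of the tropicalization of $f$.
The sections of $\K_T^p$ on $U$ are the classes having no residue along the prime divisors of $U$.
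In the statement of Theorem~\ref{main}, a section $\sum c_If_I$ is regarded as a $d''$-closed superform on $U^{\Ber}$, equal to $f^*(\sum c_Id'x_I)$ wherever the $f_j$ are invertible.

We recall Liu's map (\cite[Section 3]{Liu20}; see also \cite[Section 1]{M20}).
Let $\K_M^p$ be the Zariski sheaf of Milnor $K$-groups with rational coefficients.
It has the flasque Gersten resolution $\sG^*$ (\cite{Ker09}), with
$$\sG^q(U):=\bigoplus_WK^M_{p-q}(\C(W))\otimes\Q,$$
where $W$ runs through the irreducible closed subvarieties of $X$ of codimension $q$ meeting $U$.
For $\xi\in K^M_{p-q}(\C(W))$, we put $\partial\xi:=\sum_EN(\partial_E\xi)$.
Here $E$ runs through the prime divisors of the normalization of $W$, the map $N$ is the norm to the image of $E$, and $\partial_E$ is the tame symbol:
$$\partial_E\{h,u_2,\dots,u_k\}=\ord_E(h)\{u_2|_E,\dots,u_k|_E\}\qquad(\ord_Eu_j=0).$$
We give $\sG^*$ the differential $-\partial$ (see Remark~\ref{sign}).
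Let $\tau\colon\K_M^p\to\Phi_*\sA^{p,0}_{\Trop}$ send $\{f_1,\dots,f_p\}$ to $f^*(d'x_1\wedge\dots\wedge d'x_p)$; it factors through $\K_T^p$.
Then $\tropcyc$ is the composite
$$\CH^p(X)\otimes\Q=H^p(\sG^*(X))\cong H^p(X_{\Zar},\K_M^p)\xrightarrow{\ \tau\ }\mathbb{H}^p(X_{\Zar},\Phi_*\sA^{p,*}_{\Trop})=H^{p,p}_{\Trop,\Dol}(X).$$
The last equality holds because superforms are fine sheaves on each of the paracompact spaces $U^{\Ber}$.
In the same way, $\mathbb{H}^p(X_{\Zar},\Psi_*\D^{p,*})=H^{p,p}(X(\C))$.

\begin{prp}\label{cycle}
Let $T\colon\Phi_*\sA^{p,*}_{\Trop}\to\Psi_*\D^{p,*}$ be a morphism of complexes with $T(\tau(\xi))=[\lambda(\xi)]$ for all local sections $\xi$ of $\K_M^p$.
Then $T\circ\tropcyc=\cyc$.
\end{prp}
\begin{proof}
Since $\lambda(h)\wedge\lambda(1-h)=0$, the map $\lambda$ is defined on Milnor $K$-groups.
For $\xi\in K^M_{p-q}(\C(W))$, choose a pair $\widetilde W$ and a birational morphism $g\colon\widetilde W\to W$ such that the entries of $\xi$ lie in $M_{\widetilde W}$.
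The current $\gamma(\xi):=g_*[\lambda(\xi)]$ is independent of this choice, because it is an integral over any small dense Zariski open subset of $W$.
We obtain maps $\gamma\colon\sG^q\to\Psi_*\D^{p,q}$.

We have $\res_E\lambda(\xi)=\lambda(\partial_E\xi)$, so \eqref{cauchy} gives
$$\dbar\gamma(\xi)=-\sum_Eg_*[\lambda(\partial_E\xi)].$$
By \eqref{contracted}, only the divisors $E$ not contracted by $g$ contribute.
These correspond to the prime divisors of the normalization of $W$.
For such an $E$, the push-forward is the sum over the sheets of $E\to g(E)$.
On the other hand, over an algebraic closure of $\C(g(E))$, the norm of an element of Milnor $K$-theory is the sum of its conjugates (\cite[Section 1, rule R1c]{Ros96}).
Hence $g_*[\lambda(\partial_E\xi)]=\gamma(N\partial_E\xi)$, and $\gamma$ is a morphism of complexes.

The morphisms $\gamma$ and $T\circ\tau$ agree on $\K_M^p$, so they induce the same map on $H^p(X_{\Zar},\K_M^p)$.
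Finally, $\gamma$ sends a cycle in $\sG^p(X)$ to its current of integration.
\end{proof}

\section{Construction of $\Trop^*$}\label{sec:construction}
In this section, we show that \eqref{formula} makes sense, commutes with the differentials, and does not depend on the model.
Let $\omega\in\sA^{p,q}_{\Trop}(U^{\Ber})$, and let $\pi\colon Y\to X$ be a model adapted to $\omega$.
We consider only strata meeting $\pi^{-1}(U)$ and presentations with $f_j\in M_Y$.
All currents are restricted to $U(\C)$.

\begin{dfn}\label{defomega}
Let $Z$ be a stratum of codimension $r$ and $a\in\sigma_Z$.
Choose a presentation $\omega=f^*(\sum\phi_{IJ}\,d'x_I\otimes d''x_J)$ near $v_{Z,a}$.
Near $a$, we put
$$\omega_Z:=\sum_{I,J}\res_Z\lambda(f_I)\otimes\ell_Z^*(\phi_{IJ}\,dx_J).$$
\end{dfn}

\begin{lem}
This defines a smooth $q$-form $\omega_Z$ on $\sigma_Z$ with values in $L^{p-r}(Z)$, independent of the presentations.
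It has compact support.
\end{lem}
\begin{proof}
We may assume $r\leq p$.
For independence, it suffices to show that the formula gives zero at $a$ when $f^*\alpha$ vanishes near $v_{Z,a}$.
Let $P\subset Z$ be any stratum of $Y$ of codimension $p$, whether or not it meets $\pi^{-1}(U)$.
Then $\sigma_Z$ is a face of $\sigma_P$.
By (S2) and the continuity of $b\mapsto v_{P,b}$, the superform $\ell_P^*\alpha$ vanishes on a small box around $a$ in $\sigma_P$.
By \eqref{det}, its coefficient of $d'b_1\wedge\dots\wedge d'b_p$ is, up to sign, the $q$-form
$$\sum_{I,J}\res_P\lambda(f_I)\cdot\ell_P^*(\phi_{IJ}\,dx_J).$$
Restrict this form to $\sigma_Z$.
We find that each coefficient of $\omega_Z(a)$ is an element of $L^{p-r}(Z)$ with zero residue along every $P$.
It vanishes by Proposition~\ref{vanishing}, applied to the pair $Z$.

Next, let $a\in\overline\sigma_Z$ have $a_i=\infty$.
The support of $v_{Z,a}$ is the image of a point of $D_i$.
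The functions $f_j$ in a presentation near $v_{Z,a}$ are units there, so $\ord_{D_i}f_j=0$ and $\res_Z\lambda(f_I)=0$.
Thus $\omega_Z$ vanishes near every point of $\overline\sigma_Z\setminus\sigma_Z$.
Since $\overline\sigma_Z$ is compact, so is the support of $\omega_Z$.
\end{proof}

For $Z$ of codimension $q$, we orient $\sigma_Z$ by $da_1\wedge\dots\wedge da_q$, and put
$$c_Z(\omega):=\int_{\sigma_Z}\omega_Z\in L^{p-q}(Z),\qquad T_Y(\omega):=\sum_{\operatorname{codim}Z=q}\pi_*[c_Z(\omega)]\in\D^{p,q}(U(\C)).$$
Reordering $D_1,\dots,D_q$ changes the orientation and $\res_Z$ by the same sign, so it does not change $c_Z(\omega)$.

\begin{prp}\label{stokes}
We have $T_Y(d''\omega)=\dbar\,T_Y(\omega)$.
\end{prp}
\begin{proof}
Let $Z$ have codimension $q+1$.
By Definition~\ref{defomega}, we have $(d''\omega)_Z=d(\omega_Z)$.
Stokes' formula on the orthant and \eqref{anticommute} give
$$c_Z(d''\omega)=\sum_{i=1}^{q+1}(-1)^i\int_{\sigma_{Z_i}}\omega_Z=-\sum_{i=1}^{q+1}\res_{Z/Z_i}c_{Z_i}(\omega).$$
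Apply $\pi_*[\,\cdot\,]$ and sum over $Z$.
The left-hand side becomes $T_Y(d''\omega)$.
The right-hand side becomes $\dbar\,T_Y(\omega)$, by \eqref{cauchy} on the strata of codimension $q$.
\end{proof}

\begin{prp}\label{independence}
The current $T_Y(\omega)$ does not depend on the adapted model $Y$.
\end{prp}
\begin{proof}
It suffices to compare $Y$ with a dominating model $\rho\colon(Y',D')\to(Y,D)$.
We show that the cones which contribute to $T_{Y'}(\omega)$ subdivide those of $Y$.

Let $Z'\subset D'_1\cap\dots\cap D'_q$ be a stratum of codimension $q$.
Let $Z\subset D_1\cap\dots\cap D_r$ be the smallest stratum containing $\rho(Z')$, with $r$ its codimension.
Let $A$ be the $r\times q$ matrix whose entry $A_{ij}$ is the multiplicity of $D'_j$ in $\rho^*D_i$.
Then $\ell_{Z'}=\ell_Z\circ A$ for every tuple in $M_Y$.
If $A$ has rank less than $q$, it follows that $\omega_{Z'}=0$.
If $\dim\rho(Z')<\dim Z'$, then $Z'$ contributes zero by \eqref{contracted}.
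In the remaining case, $q\leq r\leq\operatorname{codim}\rho(Z')=q$.
So $\rho(Z')=Z$ and $A$ is square and non-singular; we then say that $Z'$ \emph{lies over} $Z$.

Suppose that $Z'$ lies over $Z$.
By Lemma~\ref{generic}, we have $v_{Z',a}=v_{Z,Aa}$ for generic $a$, and hence for all $a\in\sigma_{Z'}$ by continuity.
Comparing value groups and residue fields for generic $a$, we see that $\det A=\pm1$ and that $Z'\to Z$ is birational.
In local equations, $\lambda(z_i)-\sum_jA_{ij}\lambda(z'_j)$ is regular at the generic point of $Z'$.
Hence $\res_{Z'}=\det A\cdot\res_Z$ on $L^p(Y)$, where we identify rational forms on $Z'$ and $Z$.
Therefore $\omega_{Z'}=\det A\cdot A^*\omega_Z$, and
$$c_{Z'}(\omega)=\int_{A\sigma_{Z'}}\omega_Z,$$
where $A\sigma_{Z'}\subset\sigma_Z$ has the orientation of $\sigma_Z$.

It remains to show that, for $Z$ of codimension $q$, each generic $b\in\sigma_Z$ belongs to $A\sigma_{Z'}$ for exactly one $Z'$ lying over $Z$.
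Let $y$ be the center of $v:=v_{Z,b}$ on $Y'$.
It maps to the generic point of $Z$, so it has codimension at most $q$.
The $q$ independent numbers $b_i=v(z_i)$ are integral combinations of the values $v(z'_j)$, where the $z'_j$ are equations of the components of $D'$ through $y$.
So there are at least $q$ such components.
Thus $y$ is the generic point of a stratum $Z'$ of codimension $q$, and $b=A(v(z'_j))_j$.
Since $b$ is generic, $A$ is non-singular, and $Z'$ lies over $Z$.
Conversely, suppose that $b=Aa$ with $a\in\sigma_{Z'}$ for some $Z'$ lying over $Z$.
Then $a$ is generic and $v=v_{Z',a}$, so $y$ is the generic point of $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{independence}, we may put $\Trop^*(\omega):=T_Y(\omega)$ for any adapted model $Y$.
This is linear in $\omega$, since two forms have a common adapted model.
It commutes with restriction to $U'\subset U$, since a stratum not meeting $\pi^{-1}(U')$ gives the zero current on $U'(\C)$.
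By Proposition~\ref{stokes}, it is a morphism of complexes of sheaves.

For $q=0$, the only stratum is $Y$, and its cone is the trivial valuation of $K$.
If $\omega=f^*(\sum\phi_I\,d'x_I)$ near that point, then
$$\Trop^*(\omega)=\sum_I\phi_I(0)\,[\lambda(f_I)].$$
In particular, a section $\xi$ of $\K_T^p$ on $U$ is sent to $[\lambda(\xi)]$.
This current is $\dbar$-closed, so the rational form $\lambda(\xi)$ is regular on $U$.
Thus $\lambda\colon\K_T^p\to\Omega^p_{\alg}$ is well-defined, and $\Trop^*$ extends it.
The diagram commutes by Proposition~\ref{cycle}.
\end{proof}

\begin{rem}\label{sign}
Other sign conventions for $\sG^*$, $d''$, or $\tau$ would change $\tropcyc$ only by a sign depending on $p$.
With ours, the class of a point has integral $+1$, as in \cite{Liu20}.
Indeed, on $(\P^1)^p$ the class of the origin is represented by a form $\phi\,d'x_1\wedge\dots\wedge d'x_p\otimes d''x_1\wedge\dots\wedge d''x_p$ with $\phi\in C_c^\infty(\R^p_{>0})$.
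Its integral as a superform is $(-1)^{p(p-1)/2}\int\phi$.
By \eqref{det}, this is also the mass of its image under $\Trop^*$, which is $1$ by Proposition~\ref{cycle}.
\end{rem}

\section{Comparison with the weak limit}\label{sec:limit}
In this section, we check that \eqref{formula} is the map of \cite[Theorem 6.2]{M21}.
The change of variables below is the one used there.

Let $f_1,\dots,f_n$ be non-zero regular functions on $U$.
Let $\alpha=\sum\phi_{IJ}\,d'x_I\otimes d''x_J$ be a $(p,q)$-superform on $(-\infty,\infty]^n$; this means that near each point it is pulled back from the coordinates which are finite there.
For $\epsilon>0$, Mikami considers the smooth form
$$\alpha_\epsilon:=\sum_{I,J}\phi_{IJ}(x)\,\dbar x_J\wedge\lambda(f_I),\qquad x_j:=-\epsilon\log|f_j|,$$
on $U(\C)$.
This covers the charts $\mathbb{A}^s\times\mathbb{G}_m^{n-s}$ of smooth toric varieties: drop the coordinates which vanish on $X$, and cut $\alpha$ off away from $x_j=0$ for the invertible ones.

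\begin{prp}\label{limit}
As $\epsilon\to0$, the forms $\alpha_\epsilon$ converge weakly to $\Trop^*(f^*\alpha)$.
\end{prp}
\begin{proof}
Take a model with all $f_j\in M_Y$; it is adapted to $f^*\alpha$.
We work on $\pi^{-1}(U)$.
By a partition of unity, we may test against a form $\psi$ supported in a polydisc $\{|z_k|<1\}$ on which $D=\{z_1\cdots z_s=0\}$ and $f_j=u_j\prod_{k\leq s}z_k^{m_{jk}}$, with units $u_j$ and $m_{jk}\geq0$.
Put $t_k:=-\epsilon\log|z_k|>0$.
Then $x_j=\sum_km_{jk}t_k-\epsilon\log|u_j|$, and we take $\epsilon$ so small that the last term has absolute value at most $1$ on the support of $\psi$.

Fix $I$ and $J$, and expand
$$\dbar x_J=\sum_S\epsilon^{q-|S|}\,\dbar t_S\wedge\beta_S.$$
Here $S$ runs through the sets of at most $q$ indices $k$ such that $m_{jk}>0$ for some $j\in J$.
The forms $\beta_S$ are smooth and independent of $\epsilon$, and $\beta_S=\det(m_{jk})_{j\in J,\,k\in S}$ when $|S|=q$.
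Since $[-1,\infty]^n$ is compact, $\phi_{IJ}$ is bounded there, and the $x_j$ with $j\in J$ are bounded on its support there.
Hence the $t_k$ with $k\in S$ are bounded on the support of the integrand, uniformly in $\epsilon$.

The form $\dbar t_k\wedge\lambda(z_k)$ is the positive measure $dt_k\,d\theta_k/2\pi$, where $\theta_k=\arg z_k$.
So the term of $\int\alpha_\epsilon\wedge\psi$ indexed by $(I,J,S)$ is
$$\epsilon^{q-|S|}\int\phi_{IJ}(x)\,\frac{G(z)}{\prod_{k\leq s,\ k\notin S}z_k}\ \prod_{k\in S}\frac{dt_k\,d\theta_k}{2\pi}\ \prod_{k\notin S}d\mathrm{vol}(z_k),$$
where $G$ is smooth, compactly supported, and independent of $\epsilon$.
Let $\epsilon\to0$ with these variables fixed.
Then $z_k\to0$ for $k\in S$, and $x_j\to\sum_{k\in S}m_{jk}t_k$.
By dominated convergence, the term tends to zero if $|S|<q$.
If $|S|=q$, let $Z$ be the stratum $\{z_k=0\ (k\in S)\}$.
The parts of $\lambda(f_I)$ without a pole along some $z_k$, $k\in S$, contribute multiples of $z_k$ to $G$.
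Hence the term tends to
$$\int_{\sigma_Z}\ell_Z^*(\phi_{IJ}\,dx_J)\cdot\int_Z\res_Z\lambda(f_I)\wedge\psi.$$
Summing over $I$, $J$, and $S$ gives \eqref{formula}.
\end{proof}

\end{document}
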